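\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\def\PP{\mathbf{P}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cH{\mathcal{H}}
\def\Fr{\mathrm{Fr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Extending morphisms from curves on a surface]{The optimal bound for extending morphisms from curves on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Extension of morphisms, self-intersection, Bogomolov instability, plane curves}

\begin{abstract}
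Let $C$ be an integral curve on a smooth complex projective surface $X$, and let $f\colon C\to Y$ be a morphism of degree $n$ onto a smooth curve of genus $h\geq 1$. We prove that $f$ extends to $X$ whenever $C^2>(4h+4)n+\lfloor n/h\rfloor$, and that this bound is optimal for every pair $(n,h)$. It replaces the bounds of Serrano and Paoletti, which are quadratic in $n$, and it generalizes Hartshorne's theorem on curves of high self-intersection from $n=1$ to covers of any degree. Up to a Frobenius twist, the extension theorem holds in every characteristic. As an application, a morphism from a smooth plane curve of degree $d$ onto a curve of genus $h\geq 1$ has degree at least $hd^2/(2h+1)^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be an integral curve on a smooth projective surface $X$ over an algebraically closed field $k$, and let $f\colon C\to Y$ be a finite morphism of degree $n$ onto a smooth projective curve of genus $h$. We say that $f$ \emph{extends} if it is the restriction of a morphism $X\to Y$. Serrano \cite{Ser}, continuing work of Sommese on ample divisors \cite{Som}, showed that in characteristic zero $f$ extends once $C^2$ is large enough. The problem is then to find the threshold
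\[
\Theta(n,h):=\sup\{\,C^2 \mid f\colon C\to Y \text{ does not extend},\ \deg f=n,\ g(Y)=h\,\},
\]
where $X$, $C$, $Y$ and $f$ all vary. We determine it for every $h\geq 1$. Write $\Sigma_h\subset\PP^{h+1}$ for the cone over the rational normal curve of degree $h$, so that $\Sigma_1=\PP^2$.

\begin{Thm}\label{main}
Assume that $k$ has characteristic zero. For all $n\geq 1$ and $h\geq 1$,
\begin{equation}\label{eq:main}
\Theta(n,h)=(4h+4)n+\left\lfloor \frac nh\right\rfloor=\left\lfloor\frac{(2h+1)^2}{h}\,n\right\rfloor ,
\end{equation}
and the supremum is attained by a smooth curve $C$.

If $f$ does not extend and $hC^2=(2h+1)^2n$, then there are a surjective morphism $\pi\colon X\to\Sigma_h$ of degree $n$ and an embedding $Y\subset \Sigma_h$ of degree $2h+1$ such that $C=\pi^*Y$ and $f=\pi|_C$.
\end{Thm}

For a rational target the threshold is $\Theta(n,0)=(n+1)^2$. This is Serrano's theorem, and the extremal example is a plane curve projected from one of its points. For $h\geq1$, the criterion of \cite{Ser} and \cite[Section 3]{Pao} requires $C^2>((s(Y)-1)n+1)^2$, where $s(Y)$ is the least degree of a plane model of $Y$. Enokizono refined this criterion and extended it to normal surfaces \cite[Theorem 6.1]{Eno}. All of these bounds grow quadratically with $n$, whereas \eqref{eq:main} is linear.

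The case $n=1$ of \eqref{eq:main} reads $\Theta(1,1)=9$ and $\Theta(1,h)=4h+4$ for $h\geq 2$, which is Hartshorne's bound \cite{Har69}. For arbitrary $n$, the closest earlier result is due to Smith and Vogt \cite[Theorem 2.9]{SV}. They prove that if $C$ is smooth and ample on a complex surface with $h^1(\cO_X)=0$, then $W_e(C)$ contains no positive-dimensional abelian variety for $e<C^2/9$. Applied to $f^*\Pic^h(Y)\subset W_{nh}(C)$, this gives $C^2\leq 9hn$ for such curves. That agrees with \eqref{eq:main} when $h=1$ and is weaker for every $h\geq 2$.

The upper bound in \eqref{eq:main} comes from a statement which takes the projective geometry of $Y$ into account and holds in any characteristic. In characteristic $p>0$, a \emph{Frobenius twist} of $f$ is a composite $C\to Y\to Y^{(p^b)}$ with $b\geq 0$. In characteristic zero the only twist of $f$ is $f$ itself.

\begin{Thm}\label{proj}
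Let $Y\subset\PP^r$, $r\geq2$, be a smooth non-degenerate curve of positive genus and of degree $\delta\geq 2r-1$. If no Frobenius twist of $f\colon C\to Y$ extends, then
\[
C^2\leq \frac{\delta^2}{r-1}\,n .
\]
\end{Thm}

If $f$ were induced by a morphism of degree $n$ from $X$ onto a surface in $\PP^r$, this would follow from the Hodge index theorem, since a non-degenerate surface has degree at least $r-1$. The theorem says that the inequality holds without any such surface being given. Coverings by plane curves, which correspond to $X=\PP^2$ and $r=2$, are treated in two recent preprints. By \cite[Lemma 20.3]{Max}, a cover from a smooth plane curve of degree $d$ onto a curve of positive genus with a plane model of degree $\delta\geq 4$ has degree at least $d^2/\delta^2$; see also \cite[Theorem A and Proposition 1.3]{Nor} for coverings between smooth plane curves. Allowing $r>2$ gives the best bound in terms of the genus.

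\begin{Thm}[Corollary \ref{cor:plane}]
In any characteristic, a morphism from a smooth plane curve of degree $d$ onto a smooth curve of genus $h\geq 1$ has degree at least $hd^2/(2h+1)^2$.
\end{Thm}

Section \ref{sec:plane} also records what this gives for the Mordell--Weil lattices of Hermitian curves.

\subsection{Approach}
Projecting $Y$ from $r-1$ of its points gives a pencil of degree $e=\delta-r+1$, and hence a pencil of degree $ne$ on $C$. We push the corresponding line bundle forward to $X$ and take the kernel of its evaluation map. When $C^2>4ne$ this kernel is Bogomolov unstable, and the destabilizing subsheaf lifts the pencil to a pencil in a linear system $|M|$ on $X$. This construction is due to Lazarsfeld and Reider \cite{Laz,Rei}. Composing $f$ with a family of projections goes back to Serrano, and Frobenius pull-backs are used for the extension problem in \cite{Pao}. The quadratic bounds in those papers come from asking the lifted pencils to be base point free.

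We allow base points, and bound $M^2$ from below instead. Let $N$ be the generic member of the lifted pencil. We can move the projection while keeping $r-1$ fibres of $f$ on $N$ fixed. If $N$ is irreducible, then it meets the moved curve in at least $n(r-1)$ points, so $M^2\geq n(r-1)$. If $N$ is reducible, we show that either the same inequality holds or a twist of $f$ extends (Proposition \ref{prop:key}). The Hodge index theorem then bounds $C^2$, by a computation like the one in \cite{SV}. When equality holds, the moved curves span the linear system which defines $\pi$.

\section{Review: unstable bundles, generic hyperplane sections}

Let $p$ be the characteristic exponent of $k$, so $p=1$ in characteristic zero. We write $\Fr$ for the absolute Frobenius of $X$, which is understood to be the identity when $p=1$. The \emph{positive cone} of $X$ consists of the numerical classes which have positive square and positive degree against an ample divisor. By the Hodge index theorem, any two such classes have positive intersection.

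\begin{Thm}[{\cite{Bog}, \cite[Theorem 1]{SB}}]\label{thm:bog}
Let $\cE$ be a rank two vector bundle with $c_1(\cE)^2>4c_2(\cE)$ on a smooth projective surface $X$ over an algebraically closed field. Then for some $a\geq 0$ there is an exact sequence
\[
0\to\cO_X(A_1)\to(\Fr^a)^*\cE\to\cI_W(A_2)\to0
\]
in which $W$ is a finite subscheme and $A_1-A_2$ lies in the positive cone.
\end{Thm}

\begin{Thm}[General position]\label{thm:gp}
Let $Y\subset\PP^r$ be a smooth non-degenerate curve of positive genus and degree $\delta$. A general hyperplane meets $Y$ in $\delta$ distinct points, any $r$ of which span the hyperplane.
\end{Thm}

In characteristic zero this is in \cite[Chapter III, \S1]{ACGH}. In positive characteristic it can fail only for strange curves \cite[Lemma 1.1]{Rat}, and a smooth strange curve is rational \cite[Theorem IV.3.9]{Har77}.

We will move curves by field automorphisms. Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. From now on points and divisors are taken over $\Omega$, unless a smaller field is named. The group $\Aut(\Omega/k)$ acts on the points and divisors of $X$, $C$ and $Y$, and commutes with $f$. It preserves numerical classes on $X$, because the N\'eron--Severi group does not change under an extension of algebraically closed fields. If a twist of $f$ extends over $\Omega$, then it extends over $k$: spread the morphism out over a $k$-variety and restrict to a closed point.

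Call $y_1,\dots,y_\rho\in Y(\Omega)$ \emph{independent} if the field $k(y_1,\dots,y_\rho)$ has transcendence degree $\rho$ over $k$. A subset of an independent set is independent.

\begin{Lem}\label{lem:move}
Let $y_1,\dots,y_\rho$ be independent and let $T\subset Y(\Omega)$ be finite. There is an automorphism $\tau$ of $\Omega$ which is trivial on the algebraic closure $K'$ of $k(y_1,\dots,y_{\rho-1})$ and satisfies $\tau(y_\rho)\notin T$.
\end{Lem}
\begin{proof}
The set $Y(\Omega)\setminus Y(K')$ is infinite, contains $y_\rho$, and is a single orbit of $\Aut(\Omega/K')$.
\end{proof}

Now let $Y\subset \PP^r$ be as in Theorem \ref{proj}, and put
\[
s:=r-1,\qquad e:=\delta-r+1 .
\]
Then $1\leq s<r\leq e$ and $s+e=\delta$. Choose independent points $z_1,\dots,z_r$ of $Y$. Let $K$ be the algebraic closure of $k(z_1,\dots,z_s)$, let $u\in K(Y)$ be the projection of $Y$ to $\PP^1$ from the span of $z_1,\dots,z_s$, and set
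\[
t:=u(z_r),\qquad G:=u^{-1}(t).
\]

\begin{Lem}\label{lem:G}
The function $u$ has degree $e$, and $t$ is transcendental over $K$. The fibre $G$ consists of $e$ distinct points, and any $r$ of them are independent.
\end{Lem}
\begin{proof}
By Theorem \ref{thm:gp}, the rational map which sends $r$ points of $Y$ to their span dominates the dual projective space. So the hyperplane $\Pi$ spanned by $z_1,\dots,z_r$ is generic over $k$, and it satisfies the conclusion of that theorem. Hence the pencil of hyperplanes through $z_1,\dots,z_s$ has base divisor $z_1+\dots+z_s$ on $Y$, and $G$ consists of the other $e$ points of $\Pi\cap Y$. Any $r$ of these span $\Pi$, so the field which they generate contains $k(\Pi)$, of transcendence degree $r$. Finally $t\notin K$, since $u$ is not constant and $z_r\notin Y(K)$.
\end{proof}

\section{Bounds for the self-intersection}

This section proves Theorem \ref{proj} and the upper bound in \eqref{eq:main}. We keep the notation of Lemma \ref{lem:G} and write $v:=u\circ f\colon C\to\PP^1$. This is a morphism of degree $ne$ defined over $K$. Let $\cO_{X,C}$ be the local ring of $X_K$ at the generic point of $C$. We fix a generator $\gamma$ of its maximal ideal and a lift $\tilde v\in\cO_{X,C}$ of $v$.

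\subsection{The destabilizing pencil}
For $p=1$ the next lemma is standard; compare \cite[Proposition 2.5]{SV}.

\begin{Lem}\label{lem:pencil}
Assume $C^2>4ne$. There exist a power $Q$ of $p$, an integer $0\leq j<Q/2$, a divisor $M_0$ on $X_K$, and a pencil in $|M_0|$ without fixed components, given by a function $\varphi\in K(X)$, with the following properties.
\begin{enumerate}
\item[(a)] The divisor $M:=M_0+jC$ satisfies $0\leq 2M\cdot C<QC^2$ and $M\cdot(QC-M)\leq Q^2ne$.
\item[(b)] We have $\varphi\in\cO_{X,C}$ and $\varphi\equiv\tilde v^{\,Q}\pmod{\gamma^{Q-j}}$.
\item[(c)] We have $M_0\cdot C\geq Qne$.
\end{enumerate}
In characteristic zero, $Q=1$, $j=0$ and $M=M_0$.
\end{Lem}
\begin{proof}
We work over $K$. Let $\iota\colon C\hookrightarrow X$ be the inclusion, let $A=v^*\cO_{\PP^1}(1)$, and write $v=s_1/s_0$ with sections $s_0,s_1$ generating $A$. Define $\cE$ by the exact sequence
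\[
0\to\cE\to\cO_X^{\oplus2}\xrightarrow{(s_1,\,-s_0)}\iota_*A\to0 .
\]
Then $\cE$ is a rank two vector bundle with $c_1(\cE)=-C$ and $c_2(\cE)=ne$. Theorem \ref{thm:bog} gives $Q=p^a$ and an exact sequence
\[
0\to\cO_X(-M)\to(\Fr^a)^*\cE\to\cI_W(M-QC)\to0
\]
with $QC-2M$ in the positive cone. The curve $C$ is nef and lies in the positive cone, so $2M\cdot C<QC^2$. Comparing second Chern classes gives $M\cdot(QC-M)+\length W=Q^2ne$.

The bundle $(\Fr^a)^*\cE$ is a subsheaf of $\cO_X^{\oplus2}$ and equals it away from $C$. So the inclusion $\cO_X(-M)\subset\cO_X^{\oplus 2}$ is a pair of sections of $\cO_X(M)$ with finitely many common zeros outside $C$. Let $j$ be the smaller of their orders of vanishing along $C$. Removing $jC$ leaves sections $P_0,P_1$ of $M_0:=M-jC$ without common component. Since $M_0$ is effective and $C$ is nef, we have $0\leq jC^2\leq M\cdot C<QC^2/2$. This proves (a) and $j<Q/2$.

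At the generic point of $C$, the bundle $\cE$ has the basis $(1,\tilde v)$, $(0,\gamma)$. Hence $(\Fr^a)^*\cE$ has the basis $(1,\tilde v^{\,Q})$, $(0,\gamma^Q)$, and
\[
P_1\equiv\tilde v^{\,Q}P_0\pmod{\gamma^{Q-j}} .
\]
If $P_0$ vanished on $C$, then so would $P_1$, contrary to the choice of $j$. Thus $\varphi:=P_1/P_0$ satisfies (b). Its restriction to $C$ is $v^Q$, which has degree $Qne$, and this gives (c).
\end{proof}

Let $N\in|M_0|$ be the member $\varphi=t^Q$ of this pencil. It does not contain $C$, since $\varphi|_C$ is not constant. For $y\in G$, let $\cI_y\subset\cO_X$ be the ideal of the scheme-theoretic fibre $f^{-1}(y)$, and let $Z_y\subset X$ be the subscheme with ideal
\[
\cI_y^{[Q]}+\cI_C^{\,Q-j}.
\]
Here $\cI_y^{[Q]}$ is generated by the $Q$-th powers of the local sections of $\cI_y$. The scheme $Z_y$ is defined over $k(y)$. In characteristic zero it is just the fibre $f^{-1}(y)$. We put $\lambda:=Q(Q-j)$.

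\begin{Lem}\label{lem:member}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] We have $N=\Gamma_1+\dots+\Gamma_m$, where the $\Gamma_i$ are numerically equivalent effective divisors with distinct irreducible supports. In characteristic zero they are reduced.
\item[(b)] For each $y\in G$ the scheme $Z_y$ has length $\lambda n$. Each of its connected components is a subscheme of one of the $\Gamma_i$ and is disjoint from the others.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Let $B$ be the smooth projective curve over $K$ whose function field is the algebraic closure of $K(\varphi)$ in $K(X)$. Then $\varphi$ factors as
\begin{equation}\label{eq:stein}
X\overset{g}{\dashrightarrow}B\xrightarrow{\ w\ }\PP^1,
\end{equation}
and the geometric generic fibre of $g$ is irreducible. As $t^Q\notin K$, the points $b_1,\dots,b_m$ of $w^{-1}(t^Q)$ are generic over $K$. Let $\Gamma_i$ be the part of $N$ supported on the closure of $g^{-1}(b_i)$. An element of $\Aut(\Omega/K)$ which sends $b_i$ to $b_{i'}$ fixes $t^Q$, so it fixes $N$ and sends $\Gamma_i$ to $\Gamma_{i'}$. Hence the $\Gamma_i$ are numerically equivalent. In characteristic zero they are reduced by generic smoothness.

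(b) Let $x\in f^{-1}(y)$. Since $v(x)=t$, the point $x$ is not defined over $K$, so it lies in every open subset of $X_K$ which meets $C$. Therefore $\varphi$, $\tilde v$ and $g$ are regular at $x$, the function $\gamma$ is a local equation of $C$ at $x$, and the congruence of Lemma \ref{lem:pencil}(b) holds at $x$. In particular at most one $\Gamma_i$ passes through $x$.

By Lemma \ref{lem:G}, $u$ is unramified at $y$, so $\cI_y=(\gamma,\tilde v-t)$ at $x$. The ideal of $Z_y$ at $x$ is thus $(\gamma^{Q-j},(\tilde v-t)^Q)$. Its colength is $\lambda$ times that of $\cI_y$, because $\gamma,\tilde v-t$ is a regular sequence. Summing over $x$ gives $\length Z_y=\lambda n$. The local equation $\varphi-t^Q$ of $N$ is congruent to $(\tilde v-t)^Q$ modulo $\gamma^{Q-j}$, so it lies in the ideal of $Z_y$.
\end{proof}

\subsection{A lower bound on the self-intersection of the pencil}

\begin{Prop}\label{prop:key}
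Assume that $C^2>4ne$ and that no Frobenius twist of $f$ extends. Then
\[
M^2\geq Q^2ns .
\]
If $k$ has characteristic zero and equality holds, then $N$ is integral.
\end{Prop}
\begin{proof}
The schemes $Z_y$, $y\in G$, have total length $\lambda ne$. By Lemma \ref{lem:member} we can choose $\Gamma=\Gamma_i$ such that, if $a_y$ denotes the length of the part of $Z_y$ lying on $\Gamma$, then
\[
\sum_{y\in G}a_y\geq\frac{\lambda ne}{m}.
\]
Let $y_1,\dots,y_\sigma$ be the points of $G$ with $a_y>0$, ordered so that $a_{y_1}\geq\dots\geq a_{y_\sigma}$.

\medskip
\textbf{Step 1.} We show that $\sigma\geq2$.

Suppose that $\sigma=1$. The restriction $g|_C$ of the map in \eqref{eq:stein} satisfies $w\circ g|_C=v^Q$. It is therefore not constant, and we may regard both $K(B)$ and $K(Y)$ as subfields of $K(C)$. The fibre of $g|_C$ over $b_i$ is contained in $\Gamma\cap f^{-1}(G)$, so $f$ maps it to the single point $y_1$. The points of this fibre correspond to the embeddings $K(C)\to\Omega$ which extend the embedding $K(B)\to\Omega$ given by $b_i$. All of these embeddings thus agree on $K(Y)$, which means that every element of $K(Y)$ is purely inseparable over $K(B)$. Hence $K(Y)^{p^b}\subset K(B)$ for some $b\geq0$.

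This inclusion defines a morphism $B\to Y^{(p^b)}$. Its composite with $g$ is a rational map $X\dashrightarrow Y^{(p^b)}$, which is a morphism because $X$ is smooth and $Y$ has positive genus. It restricts on $C$ to a Frobenius twist of $f$, contrary to the assumption.

\medskip
\textbf{Step 2.} Put $\rho:=\min\{\sigma,r\}$. We show that $\Gamma^2\geq a_{y_1}+\dots+a_{y_{\rho-1}}$.

The points $y_1,\dots,y_\rho$ are independent by Lemma \ref{lem:G}, and $\Gamma\cap C$ is finite. Take $\tau$ as in Lemma \ref{lem:move} with $T=f(\Gamma\cap C)$. The divisor $\tau\Gamma$ contains a point of $C$ above $\tau(y_\rho)$, and $\Gamma$ does not. Both have irreducible support, so they have no common component. For $l<\rho$, every connected component of $Z_{y_l}$ is defined over the algebraic closure of $k(y_l)$, so it is fixed by $\tau$. Those which lie on $\Gamma$ are therefore subschemes of $\Gamma\cap\tau\Gamma$. The claim follows, since $\Gamma^2=\Gamma\cdot\tau\Gamma$.

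\medskip
\textbf{Step 3.} We deduce the inequality.

By Step 2 and the ordering of the $y_l$,
\[
M_0^2=m^2\,\Gamma^2\geq m^2\cdot\frac{\rho-1}{\sigma}\cdot\frac{\lambda ne}{m}=m\,\frac{\rho-1}{\sigma}\,\lambda ne .
\]
If $\sigma\geq r$, then $\rho-1=s$ and $\sigma\leq e$, so $M_0^2\geq m\lambda ns$. If $\sigma<r$, then $\sigma<e$, so $\Gamma\neq N$ and $m\geq2$. In this case $(\rho-1)/\sigma=1-1/\sigma\geq1/2$ by Step 1, and so $M_0^2\geq\lambda ne>\lambda ns$. In both cases $M_0^2\geq\lambda ns$, and equality forces $m=1$. Finally, Lemma \ref{lem:pencil}(c) gives
\[
M^2=M_0^2+2j\,M_0\cdot C+j^2C^2\geq Q(Q-j)ns+2jQne\geq Q^2ns .
\]
In characteristic zero, equality gives $m=1$, so $N$ is integral by Lemma \ref{lem:member}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
Since $s\neq e$, we have $4ne<n(s+e)^2/s=n\delta^2/(r-1)$. So we may assume $C^2>4ne$. Put $\alpha:=M^2/Q^2$ and $\beta:=M\cdot C/Q$. By Proposition \ref{prop:key}, Lemma \ref{lem:pencil}(a) and the Hodge index theorem,
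\[
\alpha\geq ns,\qquad 0\leq\beta<\tfrac12C^2,\qquad\beta\leq\alpha+ne,\qquad\alpha\, C^2\leq\beta^2 .
\]
Hence $\beta>0$ and $\alpha<\beta/2\leq(\alpha+ne)/2$, that is, $\alpha<ne$. The function $x\mapsto(x+ne)^2/x$ is strictly decreasing on $(0,ne]$. Therefore
\begin{equation}\label{eq:chain}
C^2\leq\frac{\beta^2}{\alpha}\leq\frac{(\alpha+ne)^2}{\alpha}\leq\frac{(ns+ne)^2}{ns}=\frac{\delta^2}{r-1}\,n,
\end{equation}
as claimed.
\end{proof}

\begin{Cor}\label{cor:genus}
Assume that $h\geq1$ and that no Frobenius twist of $f$ extends. Then
\[
C^2\leq\Big(4h+4+\frac1h\Big)n .
\]
If $h\geq3$ and $Y$ is not hyperelliptic, then $C^2\leq\big(4h+\frac4{h-2}\big)n$.
\end{Cor}
\begin{proof}
A line bundle of degree $2h+1$ embeds $Y$ in $\PP^{h+1}$, so Theorem \ref{proj} applies with $(r,\delta)=(h+1,2h+1)$. For the second bound, use the canonical embedding, for which $(r,\delta)=(h-1,2h-2)$.
\end{proof}

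\section{Curves attaining the bound}

Throughout this section $k$ has characteristic zero. We construct extremal curves for all $(n,h)$, and then analyse the case $hC^2=(2h+1)^2n$.

\subsection{Construction of examples}
Let $T\to\PP^2$ be the projectivization of $\cO\oplus\cO(h)$, which is the blow-up of the weighted projective space $\PP(1,1,1,h)$ at its vertex. Let $F$ be the pull-back of a line in $\PP^2$, and let $H$ be the pull-back of $\cO(h)$ from $\PP(1,1,1,h)$. Both classes are base point free, $H$ defines a birational morphism, and
\[
H^3=h^2,\qquad H^2F=h,\qquad HF^2=1,\qquad F^3=0 .
\]
The threefold $T$ has homogeneous coordinates $x,y,z$ of class $F$, $w$ of class $H$, and $\varepsilon$ of class $H-hF$, subject to $(x,y,z)\neq0$ and $(w,\varepsilon)\neq0$.

Fix a binary form $\Phi(x,y)$ of degree $2h+1$ which has distinct roots and is not divisible by $x$. Let $Y$ be the smooth projective curve of genus $h$ with affine equation $w^2=\Phi(1,y)$. Consider the integral surface
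\[
S:=\{xw^2=\varepsilon^2\Phi(x,y)\}\in|2H+F| .
\]
At a singular point of $S$ we have $w^2=\varepsilon^2\Phi_x$, so $\varepsilon\neq0$. The partial derivatives in $\varepsilon$ and $y$ then give $\Phi=\Phi_y=0$, which forces $x=y=0$ by the choice of $\Phi$, and hence $w=0$. So $S$ is smooth away from one point.

\begin{proof}[Proof of the first part of Theorem \ref{main}]
The upper bound follows from Corollary \ref{cor:genus}, because $C^2$ is an integer. For the lower bound, write $n=ah+b$ with $0\leq b<h$. Let $X$ be a general member of $|aH+bF|$ and put $C:=X\cap S$. This linear system is base point free and maps $S$ onto a surface. By Bertini's theorems, $X$ and $C$ are smooth and irreducible. On $X$ we have
\[
C^2=(2H+F)^2(aH+bF)=a(2h+1)^2+b(4h+4)=(4h+4)n+\lfloor n/h\rfloor .
\]
In the chart $x=\varepsilon=1$, the surface $S$ is the product of the curve $w^2=\Phi(1,y)$ with the $z$-line. In the same chart the equation of $X$ has degree $n$ in $z$, with constant leading coefficient. Forgetting $z$ therefore defines a morphism $f\colon C\to Y$ of degree $n$.

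It remains to see that $f$ does not extend. If $a\geq1$, then $X$ is nef and big on the rational threefold $T$. Kawamata--Viehweg vanishing gives $h^1(\cO_X)=0$, so every morphism $X\to Y$ is constant. If $a=0$, then $X$ is ruled by fibres of $T\to\PP^2$, and every morphism $X\to Y$ contracts them. But a general ruling meets $C$ in two points with opposite non-zero values of $w$, and $f$ separates these points.
\end{proof}

\begin{Rem}\label{rem:plane}
For $n=h$ the surface $X$ is a section of $T\to\PP^2$, and $C$ is a smooth plane curve of degree $2h+1$. Its preimage under a general endomorphism of $\PP^2$ given by forms of degree $l$ is a smooth plane curve of degree $(2h+1)l$. It maps onto $Y$ with degree $hl^2$.
\end{Rem}

\subsection{The case of equality}
Assume that $f$ does not extend and that $hC^2=(2h+1)^2n$. We apply the previous section to an embedding of $Y$ of degree $2h+1$, so $s=h$ and $e=r=h+1$. Then $C^2>4ne$, and every inequality in \eqref{eq:chain} is an equality. Together with the equality case of the Hodge index theorem, this gives
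\begin{equation}\label{eq:num}
M^2=nh,\qquad M\cdot C=n(2h+1),\qquad hC\equiv(2h+1)M .
\end{equation}
By Proposition \ref{prop:key} the curve $N\in|M|$ is integral. It contains the reduced scheme $f^{-1}(G)$, and the points of $G=\{y_0,\dots,y_h\}$ are independent. Moreover $C$ is nef and $(2M-C)\cdot C<0$, so
\begin{equation}\label{eq:inj}
H^0(X,lM)\to H^0(C,lM|_C)\quad\text{is injective for }l=1,2 .
\end{equation}
For $0\leq i\leq h$, put $D_i:=\sum_{l\neq i}y_l$, and let $K_i$ be the algebraic closure of the field generated over $k$ by the points of $D_i$. The scheme $\Delta_i:=f^{-1}(D_i)$ consists of $nh$ reduced points defined over $K_i$, all of which are smooth points of $C$.

\begin{Lem}\label{lem:Ui}
The space $U_i:=H^0(X,\cI_{\Delta_i}(M))$ has dimension two. The corresponding pencil is defined over $K_i$ and has base scheme $\Delta_i$. There is a morphism $w_i\colon Y\to\PP^1$ of degree $h+1$ such that this pencil cuts out on $C$ the divisors $f^*(D_i+w_i^*\xi)$, $\xi\in\PP^1$.
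\end{Lem}
\begin{proof}
By Lemma \ref{lem:move} there is $\tau_0\in\Aut(\Omega/K_i)$ with $\tau_0N\neq N$. Both curves contain $\Delta_i$ and $N\cdot\tau_0N=nh$. Hence $N\cap\tau_0N=\Delta_i$ as schemes, and $N$ is smooth at the points of $\Delta_i$. Let $X'$ be the blow-up of $X$ along $\Delta_i$, let $N'$ be the strict transform of $N$, and let $R$ be one of the exceptional curves. Then $N'^2=0$ and $N'\cdot R=1$. For every $\tau\in\Aut(\Omega/K_i)$ the integral curves $N'$ and $\tau N'$ are numerically equivalent, so they are either equal or disjoint.

Let $\zeta$ be the point $N'\cap R$ of $R\cong\PP^1$. An element of $\Aut(\Omega/K_i)$ which fixes $\zeta$ must fix $N'$. So the point $[\cO_X(N)]$ of the Picard scheme of $X$ is defined over $K_i(\zeta)$. This field is either $K_i$ or a rational function field over $K_i$, and the Picard scheme contains no rational curve. Hence $\cO_X(N)\cong\cO_X(M)$ is defined over $K_i$, and so is the linear system given by $U_i$. This system contains $N$ and $\tau_0N$, so $\dim U_i\geq2$ and its base scheme is $\Delta_i$. Since $N'$ is nef and $(N'-R)\cdot N'<0$, the restriction
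\[
U_i=H^0(X',N')\to H^0(R,\cO_R(1))
\]
is injective. Thus $\dim U_i=2$.

On $C$ the pencil has base divisor $f^*D_i$. By \eqref{eq:num} and \eqref{eq:inj}, its moving part defines a morphism $v_i\colon C\to\PP^1$ of degree $n(h+1)$ over $K_i$. The member $N$ contains $f^{-1}(y_i)$, so $v_i$ is constant on this fibre. As $y_i$ is generic over $K_i$, it follows that $v_i=w_i\circ f$ for a morphism $w_i$ of degree $h+1$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
It is enough to find $\pi$ and the embedding of $Y$ over $\Omega$, since we can then spread them out and specialize to a general $k$-point.

\medskip
\textbf{Step 1.} We construct $\pi$.

By Lemma \ref{lem:Ui}, $N|_C=f^*G'$ for an effective divisor $G'$ of degree $2h+1$ on $Y$. The line bundle $L:=\cO_Y(G')$ is very ample and $h^0(L)=h+2$. Let $\nu\in H^0(X,M)$ be an equation of $N$, and use it to identify $M|_C$ with $f^*L$. By the same lemma, every $U_i$ restricts into $f^*H^0(Y,L)$.

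For each $i$ choose $\nu_i$ such that $\nu,\nu_i$ is a basis of $U_i$. The section $\nu$ vanishes on all of $f^{-1}(G)$. The section $\nu_i$ vanishes on $\Delta_i$ and at no point of $f^{-1}(y_i)$. Hence $\nu,\nu_0,\dots,\nu_h$ are linearly independent, and by \eqref{eq:inj} they restrict to a basis of $f^*H^0(Y,L)$. Their common zeros lie in $\bigcap_i\Delta_i=\emptyset$. So they define a morphism
\[
\pi\colon X\to\PP^{h+1}
\]
whose restriction to $C$ is $f$ followed by the embedding of $Y$ by $|L|$. As $M^2>0$, the image $\Sigma$ of $\pi$ is a non-degenerate surface.

\medskip
\textbf{Step 2.} We show that $\deg\Sigma=h$, and hence that $\deg\pi=M^2/h=n$.

This is clear for $h=1$, so let $h\geq2$. The curve $Y\subset\PP^{h+1}$ lies on at least
\[
\binom{h+3}2-h^0(L^{\otimes2})=\binom{h+3}2-(3h+3)=\binom h2
\]
independent quadrics. By \eqref{eq:inj} they all contain $\Sigma$. They remain independent on a general linear subspace $\PP^{h-1}$, because $\Sigma$ and its general hyperplane section are integral and non-degenerate. This subspace meets $\Sigma$ in $\deg\Sigma\geq h$ points in general position. If there were $h+1$ such points, they would impose independent conditions on quadrics, leaving only $\binom{h+1}2-(h+1)=\binom h2-1$ of them. So $\deg\Sigma=h$.

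\medskip
\textbf{Step 3.} We identify $\Sigma$ and $C$.

Let $h\geq2$. By del Pezzo's classification of surfaces of minimal degree \cite{EH}, $\Sigma$ is the cone $\Sigma_h$, a smooth scroll, or the Veronese surface, and in the last case $h=4$. Suppose that $\Sigma$ is smooth. Pushing forward the last relation in \eqref{eq:num} gives $h\,(Y\cdot\ell)=(2h+1)\deg\ell$ for every curve $\ell\subset\Sigma$. Thus $h$ divides $\deg\ell$. This fails for a line on a scroll and for a conic on the Veronese surface. Hence $\Sigma=\Sigma_h$, which also holds for $h=1$.

The class group of $\Sigma_h$ has rank one and $Y$ has degree $2h+1$. So $Y$ is $\mathbb Q$-Cartier and $\pi^*Y\equiv\frac{2h+1}hM\equiv C$. The $\mathbb Q$-divisor $\pi^*Y-C$ is effective and numerically trivial, so it is zero.
\end{proof}

\section{Smooth plane curves}\label{sec:plane}

We return to arbitrary characteristic. If $X$ admits no morphism onto a curve of positive genus, then the hypothesis of Corollary \ref{cor:genus} holds for every $f$. The projective plane is the basic example.

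\begin{Cor}\label{cor:plane}
Let $C$ be a smooth plane curve of degree $d$, and let $f\colon C\to Y$ be a morphism of degree $n$ onto a smooth curve of genus $h\geq1$. Then
\[
n\geq\frac{h}{(2h+1)^2}\,d^2 .
\]
In characteristic zero, there exist $C$ and $f$ attaining equality if and only if $2h+1$ divides $d$.
\end{Cor}
\begin{proof}
The inequality is Corollary \ref{cor:genus} with $C^2=d^2$. Equality forces $(2h+1)^2$ to divide $hd^2$, so $2h+1$ divides $d$. The converse is Remark \ref{rem:plane}.
\end{proof}

For $h\geq2$ the Riemann--Hurwitz formula gives $n\leq d(d-3)/(2h-2)$. So $d$ and $h$ determine $n$ up to a factor which tends to $2$ as $h$ grows.

Now let $p$ be a prime, let $q$ be a power of $p$, and take $k=\overline{\mathbb F}_p$. Let $\cH_q$ be the Hermitian curve $x^{q+1}+y^{q+1}+z^{q+1}=0$, and let $E$ be a supersingular elliptic curve. The group
\[
\Lambda_{q,E}:=\Hom(\Jac\cH_q,E)
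\]
of morphisms $\cH_q\to E$ modulo translations, with the norm $\langle f,f\rangle=2\deg f$, is an even lattice of rank $2q(q-1)$. These Mordell--Weil lattices were studied by Elkies and Gross \cite{Gro}, and their determinants by Dummigan \cite{Dum}. Counting rational points gives a lower bound for the minimal norm which is linear in $q$. The lemma from \cite{Max} quoted in the introduction, applied to a plane quartic model of $E$, gives $(q+1)^2/8$. The next statement uses only the case $h=1$ of Corollary \ref{cor:plane}, which is the positive characteristic form of the bound of Smith and Vogt.

\begin{Cor}
The minimal norm of $\Lambda_{q,E}$ is at least $2(q+1)^2/9$. It is equal to $2(q+1)^2/9$ when $q\equiv2\pmod3$ and $E$ has $j$-invariant $0$.
\end{Cor}
\begin{proof}
The lower bound is Corollary \ref{cor:plane} with $d=q+1$ and $h=1$. If $q+1=3l$, then $p\equiv2\pmod 3$, and the Fermat cubic is the supersingular curve with $j$-invariant $0$. The morphism $(x:y:z)\mapsto(x^l:y^l:z^l)$ maps $\cH_q$ onto it with degree $l^2$.
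\end{proof}

\end{document}
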